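\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frt}{\mathfrak t}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

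\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two-sided resolvent bounds for unbounded damping]{Two-sided resolvent bounds and a decay criterion for the wave equation with unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L05, 35B40, 34L40, 47A10, 47D06}
\keywords{damped wave equation, unbounded damping, resolvent bounds, overdamping, geometric control}

\begin{abstract}
We determine the resolvent norm of the damped wave generator along the imaginary axis, up to absolute constants, for every non-negative locally integrable damping and potential on an interval. The same is done for radial coefficients and for layered waveguides in any dimension. No positivity, regularity or growth condition is imposed. The formula involves only solutions of the undamped equation, and in dimension one without potential it is completely explicit. It gives a necessary and sufficient condition for the uniform energy decay previously obtained for uniformly positive damping. For unbounded damping this condition is strictly stronger than geometric control.
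\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We are concerned with the large time behaviour of the Dirichlet problem
\begin{equation}\label{dwe}
\left\{
\begin{aligned}
&\partial_{tt}u+a(x)\partial_tu=(\Delta-q(x))u &&\text{in }(0,\infty)\times\Omega,\\
&u=0&&\text{on }(0,\infty)\times\partial\Omega,\\
&(u(0),\partial_tu(0))=F,
\end{aligned}
\right.
\end{equation}
in a non-empty open set $\Omega\subset\R^d$. The only standing assumption on the coefficients is
\begin{equation}\label{asm}
0\le a,q\in L^1_\loc(\Omega).
\end{equation}
The problem is governed by a contraction semigroup $\e^{t\cA}$ in the energy space $\cH$ (see Section~\ref{sec:gen}). Let $\cK=\Ran(\cA)$, with $\|F\|_\cK^2=\|F\|_\cH^2+\|\cA^{-1}F\|_\cH^2$. Arnal, Gerhat, Royer and Siegl \cite[Thm.~1.2]{AGRS} proved that, if $a\ge a_0>0$, then for $F\in\cK$ and $t\geq0$
\begin{equation}\label{decay}
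\begin{aligned}
\|\nabla u(t)\|+\|q^{\frac12}u(t)\|&\le C\langle t\rangle^{-1}\|F\|_\cK,\\
\|\partial_tu(t)\|&\le C\langle t\rangle^{-\frac32}\|F\|_\cK,\\
\|a^{\frac12}u(t)\|+\|u(t)\|&\le C\langle t\rangle^{-\frac12}\|F\|_\cK.
\end{aligned}
\end{equation}
Uniform positivity serves there to bound
\[
R(b):=\|(\cA-\ii b)^{-1}\|_{\mathcal B(\cH)},\qquad b>0,
\]
away from $b=0$. (We set $R(b)=\infty$ if $\ii b\in\sigma(\cA)$. Negative $b$ give nothing new, by complex conjugation.) The same authors suggest that the geometric control condition should be able to replace it.

A general answer has to account for two effects which rays do not see. A very large damping reflects waves instead of absorbing them, and a damping concentrated near the nodes of a standing wave hardly acts on that wave. Our aim is to find the size of $R(b)$, with both effects included, under \eqref{asm} alone. We do so in dimension one, and for radial or layered coefficients in every dimension.

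\subsection*{Main results}

We begin with an open interval $\Omega\subset\R$ and $q=0$. Let $I\subset\overline\Omega$ be a compact interval of positive length on which $a$ is integrable. A \emph{loading} of $I$ by $a$ is a measure $\sigma$ on $I$ which equals $a\dd x$ plus arbitrary finite non-negative point masses at the points of $I\cap\partial\Omega$. In particular, $\sigma=a\dd x$ if $\Omega=\R$. We write $m_\sigma(I)$ for the smaller of the $\sigma$-masses of the two closed outer thirds of $I$. The pair $(I,\sigma)$ is called \emph{transparent at frequency $b$} if
\begin{equation}\label{transp}
\int_I\int_I\sin^2\big(b(x-y)\big)\dd\sigma(x)\dd\sigma(y)\le1.
\end{equation}
We set
\begin{equation}\label{L.def}
L(b):=\sup\big\{|I|\,(1+m_\sigma(I))\,:\,(I,\sigma)\text{ is transparent at frequency }b\big\}.
\end{equation}

\begin{theorem}\label{thm:explicit}
Let $\Omega\subset\R$ be an open interval, $q=0$ and $0\le a\in L^1_\loc(\Omega)$. Then
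\[
\frac1b+R(b)\approx\frac1b+L(b),\qquad b>0,
\]
with absolute constants. In particular, $\ii b\in\sigma(\cA)$ if and only if $L(b)=\infty$.
\end{theorem}

The left-hand side of \eqref{transp} equals $\frac12\big(\sigma(I)^2-|\int_I\e^{2\ii bx}\dd\sigma|^2\big)$. Thus an interval is transparent when it carries little damping, or when its damping sits near the zeros of some $\sin(bx-\theta)$. In \eqref{L.def}, $|I|$ is the time a wave needs to cross $I$, and $1+m_\sigma(I)$ counts the crossings made before it leaks out.

Theorem~\ref{thm:explicit} is derived from a result on general dissipative Schr\"odinger operators. Let $Q,V\in L^1_\loc(\Omega)$ be real, with $V\ge0$ and with $-\partial_x^2+Q$ bounded below on $C_c^\infty(\Omega)$. Let $N(Q,V)\in(0,\infty]$ be the norm of the inverse of the Dirichlet realization of $-\partial_x^2+Q+\ii V$ in $L^2(\Omega)$. From now on, \emph{solution} means a real solution of the undamped equation
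\begin{equation}\label{ode}
-\f''+Q\f=0.
\end{equation}
Let $s(\cdot,y)$ be the solution with value $0$ and derivative $1$ at $y$, and let $\nu$ be the Lebesgue measure on $\Omega$. For a compact interval $J$ we put
\begin{equation}\label{Lambda.def}
\Lambda(J):=\int_J\int_Js(x,y)^2V(y)\dd y\dd\nu(x)+\Big(\int_J\int_Js(x,y)^2\dd\nu(y)\dd\nu(x)\Big)^{\frac12}.
\end{equation}
A \emph{cell} consists of three consecutive compact intervals $I_-,I_0,I_+$, with union $I$, and a solution $\f$ such that
\begin{equation}\label{cell}
0<\int_I\f^2\dd\nu\le50\int_{I_0}\f^2\dd\nu.
\end{equation}
Finally, we define
\begin{equation}\label{M.def}
M(Q,V):=\sup_{\text{cells}}\ \min\bigg\{\Lambda(I_-),\ \Lambda(I_+),\ \frac{\int_{I_0}\f^2\dd\nu}{\int_IV\f^2\dd x}\bigg\}.
\end{equation}
At a limit circle endpoint of $\Omega$ the intervals are allowed to extend beyond $\Omega$, in the way described in Section~\ref{ssec:ends}. This is the counterpart of the point masses above, and it does not occur for $\Omega=\R$.

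\begin{theorem}\label{thm:general}
For all $\Omega$, $Q$ and $V$ as above, $N(Q,V)\approx M(Q,V)$ with absolute constants.
\end{theorem}

The three entries in \eqref{M.def} measure the lifetime of the standing wave $\f$ against leakage to the left, leakage to the right and absorption. The theorem says that the resolvent is large only if all three lifetimes are long for a single undamped wave on a single interval.

For the wave equation we consider the following three settings. In each of them we identify $a$ and $q$ with their one-dimensional profiles.
\begin{enumerate}[(A)]
\item\label{A} $\Omega\subset\R$ is an open interval. We put $U_j=0$.
\item\label{B} $d\ge2$, $\Omega$ is $\R^d$, a ball, the exterior of a ball or a spherical shell centred at the origin, and $a,q$ are radial. We put $U_j(r)=\big((j+\frac{d-2}2)^2-\frac14\big)r^{-2}$, $j\in\N_0$.
\item\label{C} $\Omega=\Omega_1\times\omega$ with an open interval $\Omega_1$ and a bounded open set $\omega\subset\R^{d-1}$, and $a,q$ depend only on $x_1$. We put $U_j=\zeta_j$, the Dirichlet eigenvalues of $\omega$.
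\end{enumerate}

\begin{theorem}\label{thm:wave}
Assume \eqref{asm} and one of \ref{A}--\ref{C}, and let
\[
\Gamma(b):=b\,\sup_jM(q+U_j-b^2,\,ba).
\]
Then, with absolute constants,
\[
\frac1b+R(b)\approx\frac1b+\Gamma(b),\qquad b>0.
\]
The same holds, with constants depending on $\kappa\geq1$, if the damping in \eqref{dwe} is any measurable function lying between $a/\kappa$ and $\kappa a$.
\end{theorem}

This identifies the dampings for which \eqref{decay} is true.

\begin{theorem}\label{thm:decay}
Assume \eqref{asm} and one of \ref{A}--\ref{C}. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\|\e^{t\cA}\|_{\mathcal B(\cK,\cH)}\to0$ as $t\to\infty$.
\item The estimates \eqref{decay} hold.
\item $\sup_{b\ge\eps}\Gamma(b)<\infty$ for every $\eps>0$.
\end{enumerate}
In case \ref{A} with $q=0$, one may replace $\Gamma$ by $L$.
\end{theorem}

On $\Omega=\R$ with $q=0$, condition (iii) implies geometric control. The converse holds for doubling dampings and for dampings which are uniformly positive outside a compact set, but not in general (see Section~\ref{sec:examples}). On a bounded interval the criterion for exponential decay becomes very simple.

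\begin{corollary}\label{cor:bounded}
Let $\Omega$ be a bounded interval, $q=0$ and $0\le a\in L^1_\loc(\Omega)$. Then $\e^{t\cA}$ is exponentially stable if and only if $a$ is not a.e.\ zero and
\begin{equation}\label{hardy}
\sup_{r>0}\ r\int_{\{\dist(x,\partial\Omega)>r\}}a(x)\dd x<\infty.
\end{equation}
\end{corollary}

We do not characterize decay for non-separable dampings in dimension $d\ge2$. Already for bounded $a$, that problem is the subject of the Burq--G\'erard conjecture \cite{BG} (see \cite{JS} for recent progress), which is not resolved here.

\subsection*{Strategy}

We first replace the non-self-adjoint problem by a real one. With $w=V+\mu$, the inequality $N(Q,V)\gs1/\mu$ holds exactly when the undamped equation, driven by a force $wg$, has a trajectory $u$ whose cost $\int w(|u|^2+|g|^2)$ is $O(\mu\|u\|^2)$.

We then measure intervals by the Gram determinant of the solutions of \eqref{ode} in $L^2(w\dd x)$. Across an interval with a large determinant, any solution can be switched on or off cheaply. This gives the lower bound in Theorem~\ref{thm:general}. On an interval with a small determinant, a cheap trajectory is close to an exact solution. The main point of the upper bound is to select three \emph{overlapping} intervals with small determinant, on which the three approximating solutions are forced to agree. No doubling property of the coefficients is then needed.

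\subsection*{Literature}

For continuous damping on compact manifolds, uniform decay is governed by geometric control \cite{RT,BLR}. Burq and Joly \cite{BJ} treated bounded, uniformly continuous damping on $\R^d$, and Green \cite{Green} bounded measurable damping on $\R$.

The generator for unbounded damping was constructed in \cite{FST,Gerhat}, and decay for positive unbounded damping was obtained in \cite{SW,IT,AGRS}. Without uniform positivity, Arnal \cite{Arnal} proved that $R(b)\approx1$ at high frequency on $\R$, for smooth $a\to\infty$ with symbol-type bounds. Two further examples, $|x|^\beta$ on $\R^d$ and $x^{2n}$ on a strip, are analysed in \cite[Sec.~7]{AGRS}. All three belong to \ref{A}--\ref{C}. Dampings with power singularities on an interval or a circle are studied in \cite{CC,FHS,KW1}.

For damping invariant in one direction, Anantharaman and L\'eautaud \cite{AL} asked for the precise link between the damping and the decay rate. Sharp rates on tori are known for various prescribed profiles \cite{LL,DK,KW1,Kleinhenz}. The earlier result closest in spirit to ours is due to Shin \cite{Shin}. For arbitrary bounded invariant damping on a compact product, he characterizes resolvent growth of logarithmic type through local averages of $a$, and he shows that this characterization does not extend to power growth.

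Resolvent asymptotics for one-dimensional Schr\"odinger operators with regular complex potentials are given in \cite{AS}. For rough coefficients, the Chisholm--Everitt criterion \cite{CE} estimates the resolvent through the Weyl solutions of the \emph{damped} equation, which are in general no easier to find than the resolvent itself.

Three of our tools have known antecedents. Lemma~\ref{lem:var} is a two-sided relative of the Hautus-type tests in \cite{CPSST,KW2}. Choosing a length scale by fixing the size of a Gram matrix of solutions is an idea from self-adjoint spectral theory \cite{JL,Reiffenstein,LRW}. Encoding a boundary condition by an attached half-line is customary for canonical systems \cite{Remling}.

\subsection*{Plan of the paper}

Section~\ref{sec:gen} reduces the generator to its Schur complement and gives the variational description of the latter. Theorem~\ref{thm:general} is proved in Section~\ref{sec:1d}, Theorem~\ref{thm:explicit} in Section~\ref{sec:const} and Theorem~\ref{thm:wave} in Section~\ref{sec:sep}. Time decay is the subject of Section~\ref{sec:decay}. Section~\ref{sec:examples} contains examples.

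\subsection*{Notation}

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$, and $\langle t\rangle=(1+t^2)^{1/2}$. We write $X\ls Y$ for $X\le CY$, and $X\approx Y$ if also $Y\ls X$. In Sections~\ref{sec:gen}--\ref{sec:sep} the constant $C$ is absolute. The Wronskian is $W(\f,\psi)=\f\psi'-\f'\psi$, and $V(J)=\int_JV\dd x$.

\section{The generator and its Schur complement}\label{sec:gen}

\subsection{Reduction to the Schur complement}

We take the following facts from \cite{Gerhat} and \cite[Sec.~2]{AGRS}. Let $\cW$ be the completion of $C_c^\infty(\Omega)$ for the norm $(\|\nabla u\|^2+\|q^{1/2}u\|^2)^{1/2}$, and let $\cH=\cW\oplus L^2(\Omega)$. The space $\cD=H_0^1(\Omega)\cap\Dom(q^{1/2})\cap\Dom(a^{1/2})$ contains $C_c^\infty(\Omega)$ as a dense subspace. The operator
\[
\cA(u,v)=(v,(\Delta-q)u-av),
\]
defined on those $(u,v)\in\cW\times\cD$ for which the second entry is in $L^2(\Omega)$, is injective and m-dissipative. For $b>0$, the form
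\[
\frt_b[u]=\|u\|_\cW^2-b^2\|u\|^2+\ii b\|a^{\frac12}u\|^2,\qquad u\in\cD,
\]
defines an operator $T_b$ in $L^2(\Omega)$, and $\ii b\in\sigma(\cA)$ if and only if $0\in\sigma(T_b)$.

The next lemma is a version of \cite[Lem.~4.2]{AGRS} which is uniform in all the data.

\begin{lemma}\label{lem:schur}
For every $b>0$ we have $b\|T_b^{-1}\|\le R(b)\le3\big(b^{-1}+b\|T_b^{-1}\|\big)$.
\end{lemma}

\begin{proof}
We may assume that $N=\|T_b^{-1}\|$ is finite. Let $(\cA-\ii b)Z=F$ with $Z=(u,v)$ and $F=(f,g)$. Then $v=\ii bu+f$ and
\begin{equation}\label{second.row}
-\langle u,\phi\rangle_\cW-\int av\overline\phi-\ii b\langle v,\phi\rangle=\langle g,\phi\rangle,\qquad\phi\in\cD.
\end{equation}
Eliminating $u$ gives $\frt_b[v,\phi]=\langle f,\phi\rangle_\cW-\ii b\langle g,\phi\rangle$. For $f=0$ this reads $v=-\ii bT_b^{-1}g$, which proves the first inequality.

Put $K=b^{-1}+bN$ and choose $\phi=(T_b^*)^{-1}v$. Then $\|\phi\|\le N\|v\|$ and
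\[
\|\phi\|_\cW^2=\Re\frt_b[\phi]+b^2\|\phi\|^2\le(N+b^2N^2)\|v\|^2\le K^2\|v\|^2.
\]
Since $\frt_b[v,\phi]=\|v\|^2$, we obtain $\|v\|\le\sqrt2K\|F\|_\cH$. The imaginary part of \eqref{second.row} with $\phi=v$ gives
\[
b\|u\|_\cW^2-b\|v\|^2=\Im\big(\langle u,f\rangle_\cW+\langle g,v\rangle\big)\le\|Z\|_\cH\|F\|_\cH.
\]
Hence $\|Z\|_\cH^2\le4K^2\|F\|_\cH^2+K\|Z\|_\cH\|F\|_\cH$, and $\|Z\|_\cH\le3K\|F\|_\cH$.
\end{proof}

\subsection{A variational description of the resolvent norm}

Let $Q,V\in L^1_\loc(\Omega)$ be real with $V\ge0$, and let $\frh[u]=\int(|\nabla u|^2+Q|u|^2)$. Assume that $Q$ is bounded below, or that $d=1$ and $\frh$ is bounded below on $C_c^\infty(\Omega)$. The form $\frt[u]=\frh[u]+\ii\int V|u|^2$ on $C_c^\infty(\Omega)$ is then sectorial and closable. We denote the domain of its closure by $\cD$ and the associated m-sectorial operator by $T$. We put $N(Q,V)=\|T^{-1}\|$, with the value $\infty$ if $0\in\sigma(T)$. Thus $\|T_b^{-1}\|=N(q-b^2,ba)$.

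For $\mu>0$ let $w=V+\mu$. We call $(u,g)\in\cD\times L^2(w\dd x)$ a \emph{$w$-pair} if
\[
\frh[u,\phi]=\int wg\overline\phi\qquad\text{for all }\phi\in\cD.
\]

\begin{lemma}\label{lem:var}
Let $N=N(Q,V)$, $\mu>0$ and $w=V+\mu$.
\begin{enumerate}[\upshape(i)]
\item If $N>1/\mu$, there is a real $w$-pair with $u\ne0$ and
\[
\int w(u^2+g^2)\le4\mu\|u\|^2.
\]
\item If a $w$-pair with $u\neq0$ satisfies $\int w(|u|^2+|g|^2)\le K\mu\|u\|^2$, then $N\ge(4K\mu)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $T^*u=\overline{T\overline u}$. If $\|Tu\|\ge\mu\|u\|$ held for all $u$, the same would hold for $T^*$, and we would have $N\le1/\mu$. So there is $u\ne0$ such that $f=Tu$ satisfies $\|f\|\le\mu\|u\|$. Then $\int V|u|^2=\Im\langle f,u\rangle\le\mu\|u\|^2$. Put $g=(f-\ii Vu)/w$. By the Cauchy--Schwarz inequality,
\[
w|g|^2\le\mu^{-1}|f|^2+V|u|^2.
\]
Thus $(u,g)$ is a $w$-pair and $\int w(|u|^2+|g|^2)\le4\mu\|u\|^2$. Its real and imaginary parts are $w$-pairs too, and one of them has the required properties.

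(ii) Assume $N<\infty$. The numerical range of $T$ lies in the closed upper half-plane, so $\|(T+\ii\mu)^{-1}\|\le1/\mu$. The resolvent identity then gives $\|(T+\ii\mu)^{-1}\|\le2N$. For $\phi=(T^*-\ii\mu)^{-1}u$ we have
\[
\|u\|^2=\int w(g+\ii u)\overline\phi,\qquad\int w|\phi|^2=\Im\langle\phi,u\rangle\le2N\|u\|^2.
\]
Therefore $\|u\|^4\le2K\mu\|u\|^2\cdot2N\|u\|^2$.
\end{proof}

\begin{corollary}\label{cor:compare}
If $V/\kappa\le\widetilde V\le\kappa V$ with $\kappa\geq1$, then $N(Q,\widetilde V)\ge N(Q,V)/(16\kappa)$.
\end{corollary}

\begin{proof}
The two form domains coincide. Let $1/\mu<N(Q,V)$ and $\widetilde w=\widetilde V+\mu$. If $(u,g)$ is given by Lemma~\ref{lem:var}~(i), then $(u,wg/\widetilde w)$ is a $\widetilde w$-pair to which (ii) applies with $K=4\kappa$.
\end{proof}

\section{Resolvent estimates in one dimension}\label{sec:1d}

In this section we prove Theorem~\ref{thm:general}. Throughout, $\mu>0$ and $w=V+\mu$ on the interval $\Omega$.

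\subsection{The endpoints}\label{ssec:ends}

We say that an endpoint $e$ of $\Omega$ is \emph{reflecting} if all solutions of \eqref{ode} belong to $L^2((1+V)\dd x)$ near $e$. This is the limit circle case for the expression $w^{-1}(-\partial_x^2+Q)$ in $L^2(w\dd x)$, whatever the value of $\mu$. Since this expression is bounded below, \eqref{ode} is non-oscillatory at a reflecting endpoint, and we fix a principal solution $\f_e$ there. For a non-principal solution $\f$, both $\f^2$ and $\f^{-2}$ are integrable near $e$. Hence $e$ is finite.

By definition, $(u,g)$ is a $w$-pair if and only if $g$ is the image of $u$ under the Friedrichs extension of $w^{-1}(-\partial_x^2+Q)$. We use the classical description of this extension (see \cite{NZ} or \cite[Chap.~10]{Zettl}). According to it, the $w$-pairs are exactly the couples $u,g\in L^2(w\dd x)$, with $u,u'$ locally absolutely continuous, such that
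\begin{equation}\label{pair.ode}
-u''+Qu=wg,\qquad\lim_{x\to e}W(u,\f_e)(x)=0\ \text{ at each reflecting endpoint }e.
\end{equation}

Let $\Oh\subset\R$ be the interval obtained from $\Omega$ by attaching a closed half-line at each reflecting endpoint $e$. On this half-line we set
\[
\nu=0,\qquad V=w=1,\qquad\f\equiv W(\f,\f_e)\ \text{ for every solution }\f.
\]
Then $w\dd x=V\dd x+\mu\dd\nu$ on $\Oh$, and all solutions lie in $L^2_\loc(\Oh,w\dd x)$. Wronskians of solutions are always computed in $\Omega$. The kernel $s$ is extended to $\Oh\times\Oh$ by the formula
\begin{equation}\label{s.formula}
s(x,y)=\f(y)\psi(x)-\psi(y)\f(x),
\end{equation}
which does not depend on the choice of solutions $\f,\psi$ with $W(\f,\psi)=1$. For each $y\in\Oh$, the function $s(\cdot,y)$ is a solution, and
\begin{equation}\label{reproduce}
W(\f,s(\cdot,y))=\f(y)\qquad\text{for every solution }\f.
\end{equation}
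If $y$ lies on the half-line attached at $e$, then \eqref{reproduce} shows that $s(\cdot,y)=\f_e$. The intervals in \eqref{Lambda.def}--\eqref{M.def} are compact subintervals of $\Oh$. Rescaling $\f_e$ only reparametrizes the half-line, so it does not change $M(Q,V)$.

\subsection{Gram determinants}

For a compact interval $J\subset\Oh$ we write
\[
\|f\|_J^2=\int_Jf^2w\dd x,\qquad D(J)=\frac12\int_J\int_Js(x,y)^2w(x)w(y)\dd x\dd y.
\]
By \eqref{s.formula}, $D(J)$ is the Gram determinant in $L^2(J,w\dd x)$ of any two solutions with Wronskian $1$. In particular,
\begin{equation}\label{gram}
W(\f,\psi)^2D(J)\le\|\f\|_J^2\|\psi\|_J^2.
\end{equation}
If $\|\f\|_J>0$, there is a unique solution $\f^J$ which is orthogonal to $\f$ in $L^2(J,w\dd x)$ and satisfies $W(\f,\f^J)=1$. For it,
\begin{equation}\label{conj}
\|\f\|_J\,\|\f^J\|_J=D(J)^{\frac12}.
\end{equation}

The quantity $D(J)$ is non-decreasing in $J$ and continuous in the endpoints of $J$. If $x\in\Omega$, then $D([x,y])\to\infty$ as $y$ tends to the right end of $\Oh$, and similarly on the left. Indeed, the Gram matrix is eventually bounded below by a fixed positive definite matrix, while its trace tends to infinity. This last fact holds by definition at a non-reflecting endpoint and by construction at a reflecting one.

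\begin{lemma}\label{lem:curve}
\begin{enumerate}[\upshape(i)]
\item Let $(u,g)$ be a real $w$-pair, extended by zero to $\Oh$. There are solutions $\f_x$, $x\in\Oh$, such that
\begin{equation}\label{curve}
u(x)=\f_x(x),\qquad\f_y-\f_x=-\int_x^ys(\cdot,z)g(z)w(z)\dd z.
\end{equation}
\item Let $g\in L^2(\Oh,w\dd x)$ be real and compactly supported, with $\int s(\cdot,z)g(z)w(z)\dd z=0$. Define $\f_x$ and $u$ by \eqref{curve}, with $\f_x=0$ to the left of the support of $g$. Then the restriction of $(u,g)$ to $\Omega$ is a $w$-pair.
\item In both cases, for every compact interval $J\subset\Oh$ and every $x\in J$,
\begin{equation}\label{approx}
\|u-\f_x\|_J\le D(J)^{\frac12}\|g\|_J.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\in\Omega$, let $\f_x$ be the solution with the same Cauchy data as $u$ at $x$. Then \eqref{curve} is the variation of constants formula. At a reflecting endpoint $e$ the integral converges, so $\f_x$ has a limit as $x\to e$. By \eqref{pair.ode} this limit is a multiple of $\f_e$, and hence it vanishes on the attached half-line. We take $\f_x$ equal to this limit there.

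(iii) By \eqref{curve}, $(u-\f_x)(y)=-\int_x^ys(y,z)g(z)w(z)\dd z$. The set of $(y,z)\in J^2$ with $z$ between $x$ and $y$ meets its transpose in a null set. So this integral operator has Hilbert--Schmidt norm at most $D(J)^{1/2}$ in $L^2(J,w\dd x)$.

(ii) The differential equation follows by variation of constants. The function $u$ vanishes outside the convex hull of the support of $g$, and it lies in $L^2(w\dd x)$ by (iii). At a reflecting endpoint $e$, the limit of $\f_x$ is an integral of $s(\cdot,z)$ over the attached half-line. It is therefore a multiple of $\f_e$, which is the boundary condition in \eqref{pair.ode}.
\end{proof}

We write $\Lambda(J)=B(J)+P(J)^{1/2}$ for the two terms in \eqref{Lambda.def}. Expanding $w$ gives
\begin{equation}\label{D.expand}
2D(J)=\int_J\int_Js(x,y)^2V(x)V(y)\dd x\dd y+2\mu B(J)+\mu^2P(J).
\end{equation}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
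We have $N(Q,V)\gs M(Q,V)$.
\end{proposition}

\begin{proof}
Take a cell for which the minimum in \eqref{M.def} is positive, and denote this minimum by $1/\mu$. Normalize $\f$ by $\mu\int_{I_0}\f^2\dd\nu=1$. Then $\int_IV\f^2\le1$, so $\|\f\|_I^2\le51$ by \eqref{cell}.

Let $J=I_\pm$. Since $\mu B(J)+\mu P(J)^{1/2}\ge1$, formula \eqref{D.expand} shows that $D(J)\ge\frac12$. Put $\eta_J=\f^J/\|\f^J\|_J^2$. By \eqref{s.formula} with $\psi=\f^J$, and by \eqref{conj},
\[
\int_Js(\cdot,z)\eta_J(z)w(z)\dd z=-\f,\qquad\|\eta_J\|_J=D(J)^{-\frac12}\|\f\|_J.
\]
Let $g=\eta_{I_-}$ on $I_-$, $g=-\eta_{I_+}$ on $I_+$, and $g=0$ elsewhere. Lemma~\ref{lem:curve}~(ii) yields a $w$-pair with $u=\f$ on $I_0$ and with $\f_x=0$ at both ends of $I$. Applying \eqref{approx} at these ends, we get $\|u\|_{I_\pm}\le\|\f\|_{I_\pm}$. Moreover, $\|g\|_{I_\pm}^2\le2\|\f\|_{I_\pm}^2$. Consequently,
\[
\int_\Omega w(u^2+g^2)\le3\|\f\|_I^2\le153\le153\,\mu\|u\|^2,
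\]
and Lemma~\ref{lem:var}~(ii) gives $N(Q,V)\ge(612\mu)^{-1}$.
\end{proof}

\subsection{The upper bound}

The next proposition completes the proof of Theorem~\ref{thm:general}, on letting $1/\mu\uparrow N(Q,V)$. Its last assertion will be needed in Section~\ref{sec:const}.

\begin{proposition}\label{prop:upper}
If $N(Q,V)>1/\mu$, there is a cell for which the minimum in \eqref{M.def} is at least $c/\mu$, with an absolute constant $c>0$. This cell can be chosen so that
\begin{equation}\label{cell.transp}
\int_I\int_Is(x,y)^2V(x)V(y)\dd x\dd y\le1.
\end{equation}
\end{proposition}

\begin{proof}
Let $(u,g)$ be given by Lemma~\ref{lem:var}~(i), and let $\f_x$ be as in Lemma~\ref{lem:curve}~(i). Let $\delta\in(0,\frac1{12}]$ be a small absolute constant, to be fixed below. The implicit constants in this proof do not depend on $\delta$.

\smallskip
\noindent$\bullet$ \emph{Choice of the intervals.}
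Start from a point $x_0\in\Omega$. As long as $x_n\in\Omega$, choose $x_{n+1}>x_n$ in $\Oh$ with $D([x_n,x_{n+1}])=\delta^2$, and proceed in the same way to the left. The points $x_n$ cannot accumulate in $\Oh$, so the intervals $J_n=[x_n,x_{n+1}]$ cover $\Omega$. Put
\[
p_n=\mu\int_{J_n}u^2\dd\nu,\qquad e_n=\|u\|_{J_n}^2+\|g\|_{J_n}^2,
\]
with $p_n=e_n=0$ if $J_n$ is not defined. Since $\sum e_n\le4\sum p_n$, there is $n$ with
\[
p_n>0\qquad\text{and}\qquad e_{n-1}+e_n+e_{n+1}\le12p_n.
\]
We write $J=J_n$ and normalize $p_n=3$.

Split $J$ into consecutive intervals $K_-$, $I_0=[x,y]$ and $K_+$, on each of which $\mu\int u^2\dd\nu=1$. Then $x,y\in\Omega$. Prolong $K_-$ to the left and $K_+$ to the right, to intervals $I_\pm\supset K_\pm$ with $D(I_\pm)=\delta^2$. As $D$ is monotone, we can do this without leaving $J_{n-1}\cup J_n\cup J_{n+1}$, except possibly along an attached half-line, where $u=g=0$. With $I=I_-\cup I_0\cup I_+$ we thus have
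\begin{equation}\label{36}
\|u\|_I^2+\|g\|_I^2\le36.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{One solution approximates $u$ on all of $I$.}
Let $\f=\f_x$ and $\chi=\f_y$. By \eqref{approx} and \eqref{36},
\begin{equation}\label{three}
\|u-\f\|_{I_-}\le6\delta,\qquad\|u-\f\|_J\le6\delta,\qquad\|u-\chi\|_{I_+}\le6\delta.
\end{equation}
We compare $\f$ and $\chi$ on $I_+$. By \eqref{curve} and \eqref{reproduce},
\[
|W(\f,\chi)|=\Big|\int_{I_0}\f gw\dd z\Big|\le\|\f\|_{I_0}\|g\|_{I_0}\le42.
\]
Since $\|u\|_{K_+}\ge1$, we have $\frac12\le\|\chi\|_{K_+}\le\|\chi\|_{I_+}\le7$. Hence \eqref{conj} gives $\|\chi^{I_+}\|_{I_+}\le2\delta$. Now decompose
\[
\f=\gamma\chi+W(\chi,\f)\,\chi^{I_+},\qquad\gamma\in\R.
\]
The last term has norm at most $84\delta$ on $I_+$. On the overlap $K_+=J\cap I_+$, \eqref{three} gives $\|\f-\chi\|_{K_+}\le12\delta$. It follows that $|\gamma-1|\le192\delta$, and then $\|\f-\chi\|_{I_+}\ls\delta$. Altogether,
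\[
\|u-\f\|_I\ls\delta.
\]
Recall that $\mu\dd\nu\le w\dd x$. For $\delta$ small enough we therefore obtain
\begin{equation}\label{phi.bounds}
\|\f\|_I^2\le37,\qquad\mu\int_K\f^2\dd\nu\ge\frac9{10}\quad\text{for }K\in\{K_-,I_0,K_+\}.
\end{equation}
So \eqref{cell} holds, and the third entry in \eqref{M.def} is at least $(50\mu)^{-1}$.

\smallskip
\noindent$\bullet$ \emph{The leakage terms.}
For $z\in I_\pm$, \eqref{gram} and \eqref{reproduce} give
\[
\|s(\cdot,z)\|_{I_\pm}^2\ge\frac{\delta^2\f(z)^2}{\|\f\|_{I_\pm}^2}.
\]
Integrating over $I_\pm$ against $\mu\dd\nu(z)$ and using \eqref{phi.bounds}, we get
\[
\mu B(I_\pm)+\mu^2P(I_\pm)\ge\frac{\delta^2}{50}.
\]
The left-hand side is at most $\mu\Lambda(I_\pm)+(\mu\Lambda(I_\pm))^2$. Hence $\Lambda(I_\pm)\ge\delta^2/(100\mu)$.

\smallskip
\noindent$\bullet$ \emph{Proof of \eqref{cell.transp}.}
By \eqref{conj} and \eqref{phi.bounds}, we have $\|\f^J\|_J\le2\delta$ and $\|\f^{I_\pm}\|_{I_\pm}\le2\delta$. Moreover, $\f^J-\f^{I_\pm}=\tau_\pm\f$ for some $\tau_\pm\in\R$. Taking norms on $K_\pm$ shows that $|\tau_\pm|\le8\delta$. Thus $\|\f^J\|_I\ls\delta$, and \eqref{gram} gives $D(I)\ls\delta^2$. We fix $\delta$ so small that also $D(I)\le\frac12$. Then \eqref{cell.transp} follows from \eqref{D.expand}.
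\end{proof}

\section{The case of a constant potential}\label{sec:const}

Let $Q=-k^2$ with $k\ge0$. Then $s(x,y)=k^{-1}\sin(k(x-y))$, which is read as $x-y$ if $k=0$. For an interval $I$ we write $\ell=|I|$ and $\rho=\min\{\ell,1/k\}$. We define
\begin{equation}\label{S.def}
S(k,V):=\sup\Big\{\ell\rho\,\big(1+\rho\,m_\sigma(I)\big)\,:\,\int_I\int_Is(x,y)^2\dd\sigma(x)\dd\sigma(y)\le1\Big\},
\end{equation}
where $\sigma$ ranges over the loadings of compact intervals $I\subset\overline\Omega$ by $V$.

\begin{proposition}\label{prop:const}
We have $N(-k^2,V)\approx S(k,V)$.
\end{proposition}

\begin{proof}
An endpoint $e$ is reflecting exactly when it is finite and $V$ is integrable near $e$. Choosing $\f_e=s(\cdot,e)$, we see that solutions are extended by their value at $e$. Let $\pi:\Oh\to\overline\Omega$ collapse each attached half-line to its endpoint. The images under $\pi$ of the measures $V\dd x$ on compact intervals of $\Oh$ are then precisely the loadings, apart from intervals which collapse to a point.

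We need two elementary estimates. If $I'\subset I\subset\R$ are intervals with $|I'|\ge\ell/3$, then for every solution $\f$ and every $y\in I$
\begin{equation}\label{sines}
\sup_I\f^2\ls\frac1\ell\int_{I'}\f^2\dd x,\qquad\int_{I'}s(x,y)^2\dd x\approx\ell\rho^2.
\end{equation}
The first is clear for $k\ell\ge1$. For $k\ell\le1$ it follows by scaling to $\ell=1$ and compactness. The second follows from the first, because $\sup_{x\in I}|s(x,y)|\approx\rho$.

\smallskip
\noindent$\bullet$ \emph{Upper bound.}
By Proposition~\ref{prop:upper}, it suffices to show that $\min_\pm\Lambda(I_\pm)\ls S(k,V)$ for every cell satisfying \eqref{cell.transp}. Let $\sigma$ be the corresponding loading of $\pi(I)$, and let $\ell$ and $\rho$ refer to $\pi(I)$. From \eqref{cell} and \eqref{sines} we get $\ell_0:=\nu(I_0)\gs\ell$. Since $|s|\le\rho$ on $I\times I$,
\[
\Lambda(I_\pm)\le\ell\rho\,\big(1+\rho V(I_\pm)\big).
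\]
Cut $\pi(I_\pm)$ into a bounded number of closed intervals of length at most $\ell_0/3$, and let $K_\pm$ be one with the largest $\sigma$-mass. The convex hull $I'$ of $K_-\cup K_+$ has length between $\ell_0$ and $\ell$, and its outer thirds contain $K_\pm$. So $m_\sigma(I')\gs\min_\pm V(I_\pm)$. As $I'$ satisfies the constraint in \eqref{S.def}, the claim follows.

\smallskip
\noindent$\bullet$ \emph{Lower bound.}
Take a loaded interval as in \eqref{S.def}, with parameters $\ell$, $\rho$ and $m$. Lift it to an interval $I\subset\Oh$. Let $I_0$ be the middle third of $\pi(I)$, and let $I_\pm$ be the two remaining parts of $I$. By \eqref{sines},
\[
\Lambda(I)\ge\Lambda(I_\pm)\gs\ell\rho(1+\rho m).
\]
For every solution we have $\int_I\f^2\dd\nu\le27\int_{I_0}\f^2\dd\nu$. To see this, split $\f$ into its even and odd parts about the midpoint, and use $|\sin3\theta|\le3|\sin\theta|$ and $|\cos3\theta|\le3|\cos\theta|$. Thus every non-zero solution gives a cell.

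Choose solutions $\f_1,\f_2$ which are orthonormal in $L^2(I,\nu)$ and orthogonal in $L^2(I,V\dd x)$, with $\lambda_1\le\lambda_2$, where $\lambda_i=\int_IV\f_i^2$. Let $z=W(\f_1,\f_2)^{-2}$. By \eqref{s.formula},
\[
P(I)=2z,\qquad B(I)=(\lambda_1+\lambda_2)z,\qquad2\lambda_1\lambda_2z=\int_I\int_Is^2\,V(x)V(y)\dd x\dd y\le1.
\]
Hence $\lambda_1^2P(I)\le1$ and $\lambda_1B(I)\le1$, so that $\lambda_1\Lambda(I)\le2$. For $\f=\f_1$, the third entry in \eqref{M.def} is therefore at least $\Lambda(I)/54$. We conclude with Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Lemma~\ref{lem:schur} and Proposition~\ref{prop:const},
\[
b^{-1}+R(b)\approx b^{-1}+bS(b,ba).
\]
The loadings by $ba$ are the measures $b\sigma$, where $\sigma$ is a loading by $a$. For them the constraint in \eqref{S.def} is \eqref{transp}. Writing $m=m_\sigma(I)$, the contribution of $(I,\sigma)$ to $bS(b,ba)$ is $b\ell\rho(1+b\rho m)$.

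If $b\ell\ge1$, this equals $\ell(1+m)$. If $b\ell<1$, it is at most $\ell(1+m)$. In that case, restricting \eqref{transp} to the two outer thirds gives $mb\ell\ls1$, and so $\ell(1+m)\ls1/b$.
\end{proof}

\section{Radial and layered coefficients}\label{sec:sep}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
We claim that
\begin{equation}\label{sum}
\|T_b^{-1}\|=\sup_jN(q+U_j-b^2,ba).
\end{equation}
The theorem then follows from Lemma~\ref{lem:schur} and Theorem~\ref{thm:general}, and its last sentence from Corollary~\ref{cor:compare}. In case \ref{A} there is nothing to prove.

In case \ref{C}, expand $u\in C_c^\infty(\Omega)$ as $\sum u_j\otimes e_j$ in an orthonormal Dirichlet eigenbasis of $\omega$. Then $u_j\in C_c^\infty(\Omega_1)$. Both $\frt_b[u]$ and the squared norm of $u$ in $\cD$ are the sums of the corresponding one-dimensional quantities, with the potentials $q+U_j$. Conversely, $f\otimes e_j\in\cD$ for $f\in C_c^\infty(\Omega_1)$. So the closed form $\frt_b$ is the orthogonal sum of the one-dimensional closed forms, which gives \eqref{sum}.

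In case \ref{B}, we first note that $C_c^\infty(\Omega\setminus\{0\})$ is dense in $\cD$. Indeed, since $d\ge2$, there are smooth cut-offs $0\le\chi_n\le1$ vanishing near the origin, with $\chi_n\to1$ a.e.\ and $\|\nabla\chi_n\|\to0$. For $u\in C_c^\infty(\Omega)$, dominated convergence gives $\chi_nu\to u$ in $\cD$. We now expand $r^{(d-1)/2}u$ in spherical harmonics and argue as before. The operators $-\partial_r^2+U_j$ are non-negative on test functions by Hardy's inequality, so Theorem~\ref{thm:general} applies to each summand.
\end{proof}

In a waveguide without potential, the cross-section has no influence on the growth of the resolvent.

\begin{corollary}\label{cor:guide}
In case \ref{C} with $q=0$, let $\Sigma(b)=b\sup_{0\le k\le b}S(k,ba)$. Then
\[
R(b)\ls\frac1b+\Sigma(b)\quad\text{for }b>0,\qquad\Sigma(b)\ls\sup_{b\le b'\le2b}R(b')\quad\text{for large }b.
\]
\end{corollary}

\begin{proof}
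For $\zeta>0$ we have $N(\zeta,V)\le2N(0,V)$. This follows from a Neumann series if $\zeta N(0,V)\le\frac12$, and from $N(\zeta,V)\le1/\zeta$ otherwise. The first bound is now a consequence of \eqref{sum}, Proposition~\ref{prop:const} and Lemma~\ref{lem:schur}.

For large $b$, Weyl's law provides an eigenvalue $\zeta_j\in[b^2,3b^2]$. Given $k\in[0,b]$, put $b'=(k^2+\zeta_j)^{1/2}\in[b,2b]$. Then $R(b')\ge b'N(-k^2,b'a)\gs bS(k,ba)$ by Corollary~\ref{cor:compare} and Proposition~\ref{prop:const}.
\end{proof}

\section{Time decay}\label{sec:decay}

From here on, implicit constants may depend on $\Omega$, $a$ and $q$. Theorem~\ref{thm:decay} follows from Theorems~\ref{thm:explicit} and~\ref{thm:wave} and the next proposition.

\begin{proposition}\label{prop:decay}
Let $\Omega\subset\R^d$ be open and assume \eqref{asm}. Then each of the statements {\upshape(i)} and {\upshape(ii)} of Theorem~\ref{thm:decay} is equivalent to
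\begin{equation}\label{R.bounded}
\sup_{b\ge\eps}R(b)<\infty\qquad\text{for every }\eps>0.
\end{equation}
\end{proposition}

\begin{proof}
Clearly (ii) implies (i). Assume (i), let $\eps>0$, and fix $t$ with
\[
\|\e^{t\cA}\|_{\mathcal B(\cK,\cH)}\le\frac\eps{4(1+\eps)}.
\]
Let $b\ge\eps$, let $Z\in\Dom(\cA)$ be a unit vector, and put $\eta=\|(\cA-\ii b)Z\|_\cH$. By Duhamel's formula, $\|\e^{t\cA}Z\|_\cH\ge1-t\eta$. Also $\|\cA Z\|_\cK\le b+\eta+1$. Therefore
\[
b(1-t\eta)-\eta\le\|\e^{t\cA}\cA Z\|_\cH\le\frac b4+\eta,
\]
so $\eta\ge\frac34(t+2/\eps)^{-1}$. A spectral point of $\cA$ on the imaginary axis belongs to the boundary of the spectrum, and is thus an approximate eigenvalue. This proves \eqref{R.bounded}.

Now assume \eqref{R.bounded}. The proof of \eqref{decay} in \cite[Secs.~3.2 and 5.1]{AGRS} uses the positivity of $a$ only through the following two statements, which are Propositions 4.1 and 3.4 (with $\gamma=1$) there.
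\begin{enumerate}[(a)]
\item For each $\eps>0$, the resolvent of $\cA$ is bounded on $\{\Re\lambda\ge0,\ |\lambda|\ge\eps\}$.
\item For small $\lambda\ne0$ with $\Re\lambda\ge0$, and all $u\in\cD$,
\[
\big|\|u\|_\cW^2+\lambda\|a^{\frac12}u\|^2+\lambda^2\|u\|^2\big|\gs\|u\|_\cW^2+|\lambda|\,\|a^{\frac12}u\|^2+|\lambda|\,\|u\|^2.
\]
\end{enumerate}
Statement (a) follows from \eqref{R.bounded} by a Neumann series near the imaginary axis, and from $\|(\cA-\lambda)^{-1}\|\le1/\Re\lambda$ away from it.

For (b), let $u\in C_c^\infty(\Omega)$ and $v=\e^{\ii x_1}u$. An integration by parts gives
\[
\frt_1[v,\phi]=\int\e^{\ii x_1}\big(\nabla u\cdot\nabla\overline\phi-\ii\,\partial_1u\,\overline\phi+(q+\ii a)u\overline\phi\big),\qquad\phi\in\cD.
\]
Since $R(1)<\infty$, we may take $\phi=(T_1^*)^{-1}v$. Then $\frt_1[v,\phi]=\|u\|^2$ and $\|\phi\|_\cD\ls\|u\|$. It follows that
\begin{equation}\label{coercive}
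\|u\|^2\ls\|u\|_\cW^2+\|a^{\frac12}u\|^2,
\end{equation}
and this extends to $\cD$ by density. The left-hand side in (b) is at least
\[
2^{-\frac12}\big(\|u\|_\cW^2+|\lambda|\,\|a^{\frac12}u\|^2\big)-|\lambda|^2\|u\|^2.
\]
Together with \eqref{coercive}, this gives (b) for small $\lambda$.
\end{proof}

\begin{remark}
Suppose that $\Gamma$ is locally bounded on $(0,\infty)$ but unbounded at infinity. Then Theorem~\ref{thm:wave} still determines the polynomial rates for data in $\Dom(\cA)\cap\cK$. Indeed, (b) only required $R(1)<\infty$, and it gives $R(b)\ls1/b$ near zero. For $\gamma\ge1$, the bound
\[
\|\e^{t\cA}\cA(\cA-1)^{-2}\|=O(t^{-1/\gamma})
\]
is therefore equivalent to $\Gamma(b)=O(b^\gamma)$ as $b\to\infty$. This is \cite[Thm.~8.4]{BCT} if $0\in\sigma(\cA)$, and \cite[Thm.~2.4]{BT} otherwise.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
We may assume $\Omega=(0,1)$. By \cite[Cor.~2.7]{AGRS} and the Poincar\'e inequality, $0\notin\sigma(\cA)$ if and only if $\|a^{1/2}u\|\ls\|u'\|$ on $C_c^\infty(\Omega)$. By Muckenhoupt's criterion \cite{Muckenhoupt}, applied on each half of $\Omega$, this is equivalent to \eqref{hardy}. So both conditions are necessary.

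Assume now that they hold. By the Gearhart--Pr\"uss theorem and Theorem~\ref{thm:explicit}, it suffices to bound $L(b)$ for $b\ge\eps$. Choose $\eta\in(0,\frac12)$ such that $a(K)>0$ for $K=[\eta,1-\eta]$. Let $(I,\sigma)$ be transparent at a frequency $b\geq\eps$, and let $\ell=|I|$.

If $\ell<1-\eta$, one outer third of $I$ is at distance at least $\min\{2\ell/3,\eta/2\}$ from $\partial\Omega$. Then \eqref{hardy} gives $\ell\,m_\sigma(I)\ls1$. If $\ell\ge1-\eta$, then $K\subset I$. For every $x$,
\[
\int_K\sin^2(b(x-y))a(y)\dd y\ge\frac12\Big(a(K)-\Big|\int_K\e^{2\ii by}a(y)\dd y\Big|\Big).
\]
The right-hand side is continuous and positive for $b>0$, and it tends to $a(K)/2$ as $b\to\infty$ by the Riemann--Lebesgue lemma. So it is at least some $c_\eps>0$ for $b\ge\eps$, and \eqref{transp} gives $\sigma(I)\le1/c_\eps$.
\end{proof}

\section{Examples and comparison with geometric control}\label{sec:examples}

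In this section $q=0$. On $\Omega=\R$, the geometric control condition reads
\begin{equation}\label{GCC}
\inf_{x\in\R}\int_x^{x+\ell_0}a(y)\dd y>0\qquad\text{for some }\ell_0>0.
\end{equation}
It is necessary for \eqref{decay}. Indeed, an interval with $a(I)\le1$ is transparent at every frequency, so its length is at most $L(1)$.

\subsection{Cases where geometric control suffices}

\begin{proposition}\label{prop:suffices}
Let $\Omega=\R$ and $0\le a\in L^1_\loc(\R)$. Then \eqref{decay} holds in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $a\ge a_0>0$ a.e.\ outside a compact interval $K$.
\item The measure $a\dd x$ is doubling and \eqref{GCC} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be transparent at frequency $b$, and let $\ell=|I|$. As in the proof of Theorem~\ref{thm:explicit}, intervals with $b\ell<1$ contribute $O(1/b)$ to $L(b)$. So assume $b\ell\ge1$.

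(i) If $|I\cap K|>\ell/3$, then $I$ lies in a fixed compact set, and $\ell(1+a(I))\ls1$. Otherwise $I\setminus K$ contains an interval of length $\ell/3$. Then \eqref{sines} and \eqref{transp} give $\ell\,a(I)\ls1$. Since $a(I)\ge a_0\ell/3$, also $\ell\ls1$.

(ii) Let $k\ge0$, $x\in I$ and $\rho=\min\{\ell,1/k\}$. Cut $I$ into intervals with lengths between $\rho/2$ and $\rho$. On one of the outer thirds of each of them, $|s(x,\cdot)|\gs\rho$. By doubling,
\begin{equation}\label{doubling}
\int_I\int_Is(x,y)^2a(x)a(y)\dd x\dd y\approx\rho^2a(I)^2.
\end{equation}
With $k=b$, \eqref{transp} gives $a(I)\ls1$, and then $\ell\ls1$ by \eqref{GCC}.
\end{proof}

For $q=0$, case (i) removes all the regularity and growth assumptions from the high frequency upper bound in \cite{Arnal}.

\subsection{Cases where geometric control does not suffice}

\emph{Walls.} Let $0<\ell_n\le\frac14$ and $h_n\ge1/\ell_n$ for $n\in\N$. Let $a=0$ on $[n,n+\ell_n]$, let $a=h_n$ on the two adjacent intervals of length $\ell_n$, and let $a=1$ elsewhere. Then \eqref{GCC} holds. Put $b_n=\pi/\ell_n$ and $r_n=(16h_nb_n)^{-1/2}\le\ell_n$, and consider $I=[n-r_n,n+\ell_n+r_n]$. If $x$ and $y$ lie in the damped part of $I$, then $|\sin(b_n(x-y))|\le2b_nr_n$. Hence $I$ is transparent at frequency $b_n$, and
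\[
L(b_n)\ge\ell_nh_nr_n\gs\ell_n^{\frac32}h_n^{\frac12}.
\]
If $\ell_n=\frac14$ and $h_n\to\infty$, however slowly, then $4\pi\ii\in\sigma(\cA)$. If $\ell_n\to0$, the resolvent can be made to grow as fast as we wish along $(b_n)$. So the high frequency bound suggested in \cite{AGRS} needs more than \eqref{GCC}.

\emph{Spikes.} Let $a=|n|$ on $[n,n+1/|n|]$ for all integers $n\neq0$, and $a=0$ elsewhere. Then \eqref{GCC} holds, and the mass of $a$ on unit intervals is bounded. For integers $n,\ell\ge1$ and $I=[n,n+\ell]$, the integral in \eqref{transp} with $b=\pi$ is at most $(\pi\ell/n)^2$. Thus $L(\pi)=\infty$ and $\pi\ii\in\sigma(\cA)$.

\subsection{Waveguides}

Let $\Omega=\R\times\omega$ and $a=|x_1|^\beta$ with $\beta>0$. This damping is doubling, and $a(I)\gs\ell^{1+\beta}$. By \eqref{doubling}, the constraint in $S(k,ba)$ forces $b\rho\,a(I)\ls1$. So the factor $1+\rho m_\sigma(I)$ is bounded, and
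\[
\ell\rho\ls\min\{\ell^2,b^{-1}\ell^{-\beta}\}\le b^{-\frac2{2+\beta}}.
\]
This order is attained for $k=0$ and $I=[0,cb^{-1/(2+\beta)}]$ with a small $c>0$. Hence $\Sigma(b)\approx b^{\beta/(2+\beta)}$. For $\beta=2n$, Corollary~\ref{cor:guide} recovers the rate $b^{n/(n+1)}$ of \cite[Prop.~7.5]{AGRS}.

The term $m_\sigma(I)$ becomes important when there is an undamped layer. Let $a=0$ for $|x_1|\le1$ and $a=(|x_1|-1)^\beta$ for $|x_1|>1$, with $\beta>-1$. Take $k=\pi/2$ and $I=[-1-r,1+r]$ with $r=cb^{-1/(2+\beta)}$. Then $|s|\le2r$ on the damped part of $I$, whose mass for $V=ba$ is of order $br^{1+\beta}$. For small $c$ the constraint in \eqref{S.def} holds, and we get
\[
\Sigma(b)\gs b^{\frac{3+\beta}{2+\beta}}\qquad\text{for large }b.
\]
This is the exponent known to be sharp on the torus \cite{DK,KW1}. It exceeds $1$, so here the high frequencies, and not the singularity at zero, limit the decay.

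\end{document}
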